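\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title[Finite, tame and wild free EI categories]{Finite, tame and wild free EI categories in characteristic at least eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
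A finite free EI category is generated by a quiver with a finite group at each vertex and a biset on each arrow. Over an algebraically closed field of characteristic $p\geqslant 11$ we determine which of these categories have finite, tame and wild representation type, for any number of objects and arbitrary groups. The answer is read off from a graph built out of permutation modules and Brauer trees. We deduce the same classification for all finite EI categories, free or not, whose automorphism groups have orders divisible by $p$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{finite EI category} has finitely many morphisms, and all its endomorphisms are invertible. At one extreme lie the finite groups, whose representation types were found by Higman and by Bondarenko and Drozd (\cite{BD}). At the other lie the path categories of acyclic quivers, which are governed by the Dynkin and Euclidean diagrams. The \emph{finite free EI categories} of \cite{Li1} combine the two. Every finite EI category with two objects is free.

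Let $k$ be an algebraically closed field of characteristic $p$. If $\C$ is free and the orders of its automorphism groups are invertible in $k$, the category algebra $k\C$ is hereditary and its quiver is computed in \cite{Li1}. Much less is known in the modular case. Dietrich (\cite{Di}) classified the representation-finite EI categories with two simple modules. Li (\cite{Li2}) found necessary conditions for finite type when there are two objects. For $p\neq2,3$ he settled the case of two transitive actions, the case of two abelian groups, and the case of three objects with $p$-groups. Transporter categories are treated in \cite{Li3}. Certain free categories with cyclic groups give the algebras of Geiss, Leclerc and Schr\"oer (\cite{CW}), whose representation types are studied in \cite{GLS, DLLR}. These results leave open even the case of two objects.

In this paper we determine the representation type of every finite free EI category when $p\geqslant11$, which we assume from now on. We need some notation.

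Let $\C$ be skeletal and put $G_x=\C(x,x)$. A non-isomorphism is \emph{unfactorizable} if it is not a composite of two non-isomorphisms. Let $Q$ be the quiver with one arrow $a:x\to y$ for each $(G_y,G_x)$-orbit $X_a$ of unfactorizable morphisms. The groups $G_x$ and bisets $X_a$ freely generate the \emph{free cover} $\hat\C$ of $\C$, and $\C$ is free when $\hat\C=\C$. Fix $\alpha\in X_a$ and write $G=G_x$, $H=G_y$. As in \cite{Li2}, let $G_0\lhd G_1$ be the stabilizers in $G$ of $\alpha$ and $H\alpha$, and let $H_0\lhd H_1$ be the stabilizers in $H$ of $\alpha$ and $\alpha G$. Put $L_a=G_1/G_0\cong H_1/H_0$. Our first condition is:

\begin{enumerate}
\item[(A)] Every $G_x$ has cyclic Sylow $p$-subgroups, and every $L_a$ is a $p'$-group.
\end{enumerate}

The \emph{block quiver} has the blocks of all $kG_x$ as vertices. For each $a$ and each simple $kL_a$-module $E$, decompose $E\uparrow_{G_1}^G$ and $E\uparrow_{H_1}^H$ into indecomposables. For every summand $Y$ of the first and every summand $X$ of the second, draw an arrow from the block of $Y$ to the block of $X$. We call $Y$ its \emph{outgoing label} and $X$ its \emph{incoming label}. A label is \emph{pendant} if the opposite end of its arrow is a block of defect zero meeting no other arrow.

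The simple modules of a block of positive defect are the edges of its Brauer tree. If the exceptional multiplicity $m$ is $1$, no vertex counts as exceptional. A \emph{leaf} is an edge with a non-exceptional endpoint of valency one, its \emph{tip}. A \emph{twig} is a non-exceptional vertex of valency $2$, $3$ or $4$ at which all edges but one, the \emph{stem}, are leaves. We write $P_Z$ for the projective cover of $Z$, and list the factors of a uniserial module from the top. Below, $S,S',S''$ are leaves at a twig with stem $T$.

\begin{itemize}
\item The labels of \emph{type I} are $P_S=(S,[S'],T,[S''],S)$, where bracketed terms may be absent; the incoming label $P_S/\Soc P_S$ if $S'$ is absent; and the outgoing label $\rad P_S$ if $S''$ is absent.
\item The labels of \emph{type II} occur at twigs of valency two. They are the incoming label $(T,S)$; the outgoing label $(S,T)$; and $P_T$, provided that the other endpoint of $T$ is also non-exceptional of valency two.
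\end{itemize}
The labels $(S,S',T,S'',S)$ and $P_T$ are called \emph{twofold}. Our second condition is:

\begin{enumerate}
\item[(B)] Every label in a block of positive defect is a leaf, or is the label $(S,T,S)$ of type I, or is a pendant label of type I or II.
\end{enumerate}

Assuming (A) and (B), we define a graph $\Gamma$. Keep the blocks of defect zero as vertices. Replace every other block by two \emph{ports} $S^{\inn}$, $S^{\out}$ for each of its leaves $S$. The arrows become edges. An end with incoming (resp., outgoing) label $S$ is attached to $S^{\inn}$ (resp., $S^{\out}$). For a non-pendant label $(S,T,S)$, identify $S^{\inn}$ and $S^{\out}$ to a \emph{double port} and attach the end there. Finally, delete each arrow with a non-simple pendant label, together with its end of defect zero, and add \emph{spikes} (edges leading to new vertices of valency one) as follows.

\begin{itemize}
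\item Type I: one spike at $S^{\inn}$ if $S'$ is absent, and otherwise two at each of $S^{\inn}$, $(S')^{\inn}$. In addition, one spike at $S^{\out}$ if $S''$ is absent, and otherwise two at each of $S^{\out}$, $(S'')^{\out}$.
\item Type II: two spikes at $S^{\out}$ for $(T,S)$, two at $S^{\inn}$ for $(S,T)$, and two at each of these ports for $P_T$.
\end{itemize}

A \emph{fork} is obtained from a path, possibly a single vertex, by joining two further vertices to one end. The other end must be its only port. Our third condition is:

\begin{enumerate}
\item[(C)] Every component of $\Gamma$ without ports is Dynkin or Euclidean. Every other component is a fork, or a path in which ports occur only as ends.
\end{enumerate}

\begin{theorem}\label{tame}
Let $\C$ be a finite free EI category. Then $k\C$ is of finite or tame representation type if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
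\end{theorem}

Give the vertices of each Brauer tree alternating signs. The port $S^{\inn}$ has the sign of the tip of $S$, and $S^{\out}$ has the opposite sign. Two ports of one block are \emph{linked} if they have opposite signs, with one exception: when $m=1$, ports receiving spikes from the same twofold label are not linked. A double port has both signs, and so is linked to itself. A \emph{circuit} is a cyclic sequence of ports $\xi_1,\eta_1,\ldots,\xi_r,\eta_r$, with $r\geqslant1$ and repetitions allowed, such that for every $i$:
\begin{itemize}
\item $\eta_i$ is linked to $\xi_{i+1}$;
\item either $\xi_i\neq\eta_i$ are the ends of a path component, or $\xi_i=\eta_i$ is the port of a fork.
\end{itemize}

\begin{theorem}\label{finite}
Let $\C$ be a finite free EI category. Then $k\C$ is of finite representation type if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold and $\Gamma$ has no Euclidean component and no circuit.
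\end{theorem}

For two large classes of categories the freeness assumption can be dropped. As usual, $O^{p'}G$ is the subgroup generated by the $p$-elements of $G$.

\begin{theorem}\label{nonfree}
Let $\C$ be any connected finite EI category. Then $k\C$ and $k\hat\C$ have the same representation type in each of the following cases:
\begin{enumerate}
\item $p$ divides $|G_x|$ for every object $x$;
\item for every object $y$ which is neither a source nor a sink of $Q$, the group $O^{p'}G_y$ is nontrivial and acts trivially on the bisets $X_a$ adjacent to $y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{solvable}
Let $\C$ be a connected finite EI category whose automorphism groups are $p$-solvable of order divisible by $p$. Then $k\C$ is of finite type if $Q$ is a linearly oriented path, all Sylow $p$-subgroups are cyclic, and every $X_a$ has cardinality prime to $p$ and is transitive under each of its two groups. Otherwise $k\C$ is wild.
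\end{corollary}

We do not treat the characteristics $2,3,5,7$, nor non-free categories outside Theorem \ref{nonfree}. The bound on $p$ enters because a block with defect group of order $q$ behaves like an arm with about $q$ vertices, and for $q\geqslant11$ such arms exclude diagrams of type $E$.

The idea of approaching the problem through permutation modules, Scott modules and Brauer trees comes from \cite{Li2}. We combine it with the filtrations of Gelfand and Ponomarev (\cite{GP}), a theorem of Hiss and Lassueur (\cite{HL}), and the classification of representations of bundles of semichains.

Section 2 collects this background. In Section 3 we show that $k\C$ is wild if one of the three conditions fails. In Section 4 we reduce the remaining categories to bundles of semichains and prove Theorems \ref{tame} and \ref{finite}. Section 5 deals with categories which are not free.

Modules are finite-dimensional left modules, and $D=\Hom_k(-,k)$. We write $\mathbb T_{a,b,c}$ for the star whose arms have $a$, $b$, $c$ vertices, the center included. It is wild when $1/a+1/b+1/c<1$.

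\section{Preliminaries}

\subsection{Representations as linear maps}

Put $R=\prod_x kG_x$ and $M=\bigoplus_a kX_a$. Then $k\hat\C$ is the tensor algebra of $M$ over $R$ (\cite[Proposition 2.2]{CW}), and $k\C$ is its quotient by an ideal contained in $\bigoplus_{n\geqslant2}M^{\otimes n}$. Define the \emph{functor of a label} by $F_X=\Hom_R(X,-)$ if $X$ is incoming, and $F_Y=D\Hom_R(-,Y)$ if $Y$ is outgoing. For a leaf $S$ we denote these functors by $\Soc_S$ and $\Top_S$.

\begin{lemma}\label{description}
Assume \textup{(A)}. A representation of $\hat\C$ is the same as an $R$-module $V$ with a linear map $F_YV\to F_XV$ for each arrow of the block quiver. Moreover, the block quiver has an automorphism which replaces every label by its contragredient.
\end{lemma}

\begin{proof}
Since $kL_a$ is semisimple,
\[
kX_a\cong k[H/H_0]\otimes_{kL_a}k[G_0\backslash G]\cong\bigoplus_E E\uparrow_{H_1}^H\otimes_k D(E\uparrow_{G_1}^G).
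\]
A module over the tensor algebra is a homomorphism $M\otimes_RV\to V$, and
$\Hom_R(X\otimes_kDY\otimes_RV,V)\cong\Hom_k(F_YV,F_XV)$. The last claim holds because induction commutes with taking contragredients.
\end{proof}

Passing to $\C^{\mathrm{op}}$ interchanges incoming and outgoing labels and reverses their composition series.

\subsection{Numbers of parameters}

For a variety $\mathcal Y$ with an action of an algebraic group, let $\mu(\mathcal Y)$ be the least dimension of a constructible subset meeting every orbit. An algebra is not wild if and only if $\mu=O(d)$ on its varieties of $d$-dimensional modules (\cite{Dr, Ge, CB3}). It is of finite type if and only if $\mu=0$ for all $d$, by the second Brauer--Thrall theorem (\cite{Ba, Bo}). Under (A) there are finitely many $R$-modules $V$ of each dimension, so it suffices to study the action of $\Aut V$ on the linear maps of Lemma \ref{description}.

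We use the following standard comparison. Suppose that an invariant constructible relation between $\mathcal Y$ and $\mathcal Y'$ relates every point of $\mathcal Y'$ to some point of $\mathcal Y$, and every point of $\mathcal Y$ to only finitely many orbits in $\mathcal Y'$. Then $\mu(\mathcal Y')\leqslant\mu(\mathcal Y)$. By the Krull--Schmidt theorem, this applies to the relation of being a direct summand.

\subsection{Bundles of semichains}\label{bundles}

A \emph{semichain} is a finite poset in which each element is incomparable with at most one other. A \emph{bundle} consists of finitely many pairs $(\mathcal E_i,\mathcal F_i)$ of semichains, all disjoint, and a partition of their union into classes of size one or two. An element of a class of size two must be comparable with all elements of its semichain.

A representation $U$ assigns a vector space to every class, and thus to each semichain $\mathcal E$ the sum $U(\mathcal E)$ of the spaces of its elements. It also assigns to each pair a linear map $U(\mathcal E_i)\to U(\mathcal F_i)$. A morphism is a family of maps $U(\mathcal E)\to U'(\mathcal E)$ which commutes with these and is \emph{triangular}: its component from $x$ to $y$ vanishes unless $x\leqslant y$, and its diagonal components agree on each class.

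The \emph{letters} are the elements, except that an incomparable pair counts as one letter. Write $x\sim y$ if $\{x,y\}$ is a class of size two, or if $x=y$ is an incomparable pair. Write $x-y$ if $x$ and $y$ lie in opposite semichains of a pair. A \emph{cycle} is a sequence $x_1\sim y_1-x_2\sim\cdots-x_r\sim y_r-x_1$. We need the following part of the classification by strings and bands.

\begin{theorem}[\cite{Bd, CB1, De}]\label{clan}
In each dimension, all but finitely many indecomposable representations of a bundle lie in finitely many one-parameter families, each supported on the letters of a cycle. Conversely, the letters of any cycle support infinitely many indecomposables of some dimension.
\end{theorem}

\subsection{Brauer trees}\label{brauer}

For this subsection see \cite{Al, BC, BR}. Let $B$ be the basic algebra of a block with cyclic defect group of order $N+1>1$, so that $N\geqslant10$. Denote its primitive idempotents by $e_Z$, and also write $e_Z$ for the functor $V\mapsto e_ZV$. This is the functor of the label $P_Z$, whether incoming or outgoing. Gluing $m$ copies of the Brauer tree at the exceptional vertex gives the \emph{unfolded tree}, which has $N$ edges.

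The quiver of $B$ has an arrow from each edge to its successor around each endpoint which is not a tip. Factoring out the socles of the non-uniserial indecomposable projectives gives a string algebra, and its string modules are all the other indecomposable $B$-modules.

We call the standard basis vectors of a string module its \emph{positions}. Let the edge $Z$ have endpoints $u,v$. The \emph{$v$-side} at $Z$ consists of the arrow leaving $Z$ around $v$ and the arrow entering $Z$ around $u$. A position of type $Z$ cuts its string into two \emph{half-strings}, one on each side and possibly empty. The half-strings on one side are ordered lexicographically: following an arrow is smaller than stopping, which is smaller than going against an arrow.

Let $b\in W$ and $b'\in W'$ be positions of the same type, and suppose each half-string of $b$ is at most the corresponding one of $b'$. Then there is a \emph{graph map} $W\to W'$ which identifies the maximal common substrings around $b$ and $b'$ and kills all other positions. Graph maps span $\Hom(W,W')$, and a graph map can send $b$ to $b'$ only under these inequalities (\cite{CB2}).

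A position of type $Z$ with empty half-string on the $u$-side is an \emph{end of kind} $(Z,v)$, and has the sign of $v$. A simple string counts as having two ends. The ends spanning $\Soc_S$ form one kind and have the sign of $S^{\inn}$; likewise for $\Top_S$ and $S^{\out}$. The two ends of a string have opposite signs.

Fix a kind and a lift of its edge to the unfolded tree. A non-projective string starting with an end of this kind is determined by the edge at which its lift stops, and all $N$ edges occur. Hence two kinds of opposite signs are joined by exactly $m$ non-projective strings. The $N$ strings just described, in lexicographic order, form a sectional path through the $N$ rows of the stable Auslander--Reiten quiver.

A module in row $l$ has \emph{depth} $\min(l,N+1-l)$. The modules of depth one are the \emph{hooks} $(Z_1,\ldots,Z_n)$, which run once around a vertex of the unfolded tree. Let $s_j$ be the total number of edges in the branches at this vertex that begin with $Z_1,\ldots,Z_j$. Exactly $N-s_j$ strings precede $(Z_1,\ldots,Z_j)$ on the sectional path starting at the hook, so
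\begin{equation}\label{depth}
(Z_1,\ldots,Z_j)\text{ has depth }\min(s_j,N+1-s_j).
\end{equation}

Finally, by the first main theorem of \cite{HL}, a non-projective trivial source module lies in a row $\ell p^i$ with $i\geqslant0$ and $\ell\equiv\pm1\pmod p$. In particular its depth is not $2$. Labels have trivial source, being summands of $k[G/G_0]$ or $k[H/H_0]$.

\section{Criteria of wild representation type}

\subsection{The role of $p$-subgroups}

The first lemma adapts the proof of \cite[Proposition 3.10]{Li2}. It does not require freeness.

\begin{lemma}\label{condA}
If \textup{(A)} fails, then $k\C$ is wild.
\end{lemma}

\begin{proof}
Each $kG_x$ is a quotient of $k\C$, and it is wild if its Sylow $p$-subgroups are not cyclic (\cite{BD}). Suppose that $p$ divides $|L_a|$. Write $A(G,X_a,H)$ for the algebra of the two-object category with these groups and this biset. It is a quotient of $k\C$.

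By \cite[Lemma 3.3]{Li2} and its dual, the subalgebra $A(G_1,H_1\alpha,H_1)$ is a direct summand of $A(G,X_a,H)$ as a bimodule over itself. It has the quotient $A(L_a,L_a,L_a)$. By \cite[Lemma 3.5]{Li2}, the latter has $A(C_p,C_p,C_p)$ as a bimodule summand. This last algebra is wild, since its modules include the invariant subspaces of nilpotent operators of index $p\geqslant7$ (\cite{RS}). Wildness passes up from a subalgebra which is a bimodule summand, because each of its modules is a summand of the restriction of the induced module.
\end{proof}

In the rest of this section $\C$ is free and satisfies (A).

\subsection{Test quivers}

A \emph{flag} of length $l$ in a functor is a filtration by subfunctors with $l$ nonzero layers. Two flags are \emph{transversal} if all the associated bigraded pieces are nonzero.

Restrict all functors to a class of $R$-modules closed under sums and summands. A \emph{test quiver} is a connected quiver obtained as follows. Take distinct arrows of the block quiver and glue some of their ends. For each resulting vertex $i$, choose a nonzero functor $F_i$ which is a subquotient of the functor of every label glued at $i$. In $F_i$ choose no flag, one flag, or two transversal flags. For each chosen flag of length $l$, attach at $i$ an arm with $l-1$ new vertices.

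We allow one variation. If a layer of a flag of length two is a subquotient of the functor of a label on a further arrow, that arrow may be attached to the new vertex, with its other end left free.

\begin{lemma}\label{test}
If some test quiver $\Delta$ is neither Dynkin nor Euclidean, then $k\C$ is wild.
\end{lemma}

\begin{proof}
A representation with underlying module $V$ in the chosen class gives a representation of $\Delta$. Take the spaces $F_iV$, the induced linear maps, and the flags along the arms. In the variation the new vertex carries the chosen layer, as a subspace or a quotient.

Let $q$ be the Tits form of $\Delta$. Choose a positive vector $d$ whose product with every simple root is negative. Then $q(d)<0$, and $d$ increases along each arm towards its base. Hence the representations $U$ of dimension $rd$ whose arms are flags (or quotients, in the variation) form a dense open set, on which $\mu\geqslant-q(d)r^2$.

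Two flags in a vector space have a common splitting. By transversality we can therefore choose modules $V_i$ of dimension $O(r)$ such that every $U_i$, with its flags, is a direct summand of $F_iV_i$. Put $V=\bigoplus V_i$. For an arrow from $i$ to $j$, extend the map of $U$ by zero, lift it to a map $F_YV_i\to F_XV_j$, and let it vanish on the other summands of $V$. (The new vertex in the variation uses the module of its base.) The resulting representation of $\Delta$ has $U$ as a summand. So the number of parameters of $k\C$-modules grows quadratically.
\end{proof}

\subsection{Summands of permutation modules}

\begin{proposition}\label{condB}
If $k\C$ is not wild, then \textup{(B)} holds.
\end{proposition}

\begin{proof}
It suffices to consider an incoming label $X$ of positive defect. Let $W_0$ be a non-projective indecomposable quotient of $X$, of depth $l$. The stable functor $\underline{\Hom}(W_0,-)$ is a subquotient of $F_X$.

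The block is stably equivalent to a symmetric Nakayama algebra of Loewy length $N+1$. Composing with the Heller operator if necessary, we may assume that $W_0$ corresponds to a module of length $l$. Let $e$ be the idempotent of its top and $t$ the sum of the arrows. The stable functor becomes
\[
W\longmapsto e\,(\Ker t^l|_W)\big/e\,t^{N+1-l}W.
\]
Kernels and images of the powers of $t$ give flags of lengths $l$ and $N+1-l$. They are transversal: for $1\leqslant i\leqslant l$ and $0\leqslant j\leqslant N-l$, the piece determined by $\Ker t^i$ and $\im t^j$ is nonzero on a suitable uniserial module of length $i+j$.

Together with the arrow of $X$ we obtain the test quiver $\mathbb T_{2,l,N+1-l}$, which is wild if $l\geqslant3$. If $X$ is not pendant, the first arm can be lengthened. Indeed, either the opposite end has defect zero and meets another arrow, or it has positive defect and its functor has a flag of length two. As $\mathbb T_{3,2,N-1}$ is wild, we conclude:
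\begin{equation}\label{bound}
l\leqslant2,\text{ and }l=1\text{ unless }X\text{ is pendant}.
\end{equation}
By Lemma \ref{description} the same holds for the contragredient $X^*$, whose Brauer tree is the mirror image. Since $X$ cannot have depth two, it is a hook or is projective.

We note that if a branch at a vertex of the unfolded tree has more than $N/2$ edges, then by rotational symmetry the exceptional vertex, if any, lies in that branch beyond the vertex.

\textbf{Case I:} $X=(Z_1,\ldots,Z_n)$ is a hook. Apply \eqref{depth} and \eqref{bound} to $X$ and $X^*$. For $0<j<n$, both $s_j$ and $N-s_j$ lie in $\{1,2,N-1\}$, so $s_j\in\{1,N-1\}$. Thus $X$ is a leaf, or one of $(S,T)$, $(T,S)$, $(S,T,S'')$ at a twig. The last two have a quotient of depth two, so they are pendant. The contragredient of $(S,T)$ has the form $(T,S)$, so $(S,T)$ is pendant too.

\textbf{Case II:} $X=P_Z$. The simple quotient $Z$ has depth at most two. So one of the two hooks with top $Z$ has $s_1\leqslant2$, and all its $s_j$ lie in $\{1,2,N-1,N\}$. If $s_1=1$, then $X$ is of type I. If $s_1=2$, then $Z$ is followed immediately by the large branch, and then by at most one leaf. The same is true in the opposite cyclic order, so there is no such leaf, and $X$ is the label $P_T$ of type II. In all cases except $(S,T,S)$ there is a quotient of depth two, and $X$ is pendant.
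\end{proof}

\subsection{The components of $\Gamma$}\label{ladders}

For a label of type I, put $Z=S$, and let $\gamma$ and $\delta$ be the shortest paths around the twig from $S$ to $T$ and from $T$ to $S$. For a label of type II, put $Z=T$, and let $\gamma$ and $\delta$ be the arrows leaving and entering $T$ around its other endpoint. Define a subfunctor and a quotient functor of $e_Z$ by
\[
K=\Ker\gamma,\qquad J=\Coker\delta .
\]
The functors of the labels $(T,S)$ and $(S,T)$ of type II are $K$ and $J$. The functor of a hook of type I is a subfunctor or quotient of $e_S$, and equals $e_S$ on modules without summand $P_S$.

On a string module, each of $K,J$ has as basis the positions of type $Z$ whose half-string on a fixed side, the \emph{tail}, lies in the following interval. We call the other half-string the \emph{body}.
\[
\begin{array}{l|c|c}
 & K & J\\ \hline
\text{type I} & [\to S'<]\ \ \emptyset & \emptyset\ \ [<\ \leftarrow S'']\\
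\text{type II} & \emptyset\ <\ \leftarrow S & \to S\ <\ \emptyset
\end{array}
\]
A bracketed tail is present when the corresponding leaf is. With one tail, the functor is $\Soc_S$ or $\Top_S$. With two tails we call it a \emph{ladder}.

The ends at which the tails of a ladder stop are of two kinds, and these have the same sign. Those kinds which belong to leaves are precisely the ports that receive two spikes on account of this ladder.

\begin{proposition}\label{condC}
If $k\C$ is not wild, then \textup{(C)} holds.
\end{proposition}

\begin{proof}
We use the modules having no summand which is a leaf or a projective of positive defect. On this class, the order of bodies gives flags of length $N-1$ in $\Soc_S$ and $\Top_S$. A ladder has a flag of length two given by tails. At least $N-2$ bodies occur with both tails, so it has a transversal flag of length $N-2$. If a label gives an edge at $S^{\inn}$, then $\Soc_S$ is a subquotient of its functor, and is a layer of a ladder if the label gives two spikes there. The same holds for $S^{\out}$ and $\Top_S$. The functor of $(S,T,S)$ has both subquotients.

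Suppose a port with two spikes from a ladder has a further edge. Then a layer of the ladder is a subquotient of the functor of another label, and we get the wild test quiver $\mathbb T_{2,3,N-2}$. So these ports lie in forks.

Suppose a double port has a second edge. Then a non-pendant label $(S,T,S)$ shares $\Soc_S$ or $\Top_S$ with another label. We get $\mathbb T_{3,2,N-1}$, or a double edge with an arm, and both are wild.

Now take a component containing no spikes from ladders, and attach an arm with six new vertices at each port. It cannot contain both spikes of one label. Otherwise one of these spikes and a path between the two ports would give a test quiver containing $\mathbb T_{2,7,7}$. Hence its edges come from distinct arrows, and the enlarged component is itself a test quiver. It must be Dynkin or Euclidean. If there is a port, the arm of six vertices forces type $A$ or $D$, which is the assertion of (C).
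\end{proof}

\section{Classification of representation types}

In this section $\C$ is free and satisfies (A), (B) and (C). The components of $\Gamma$ without ports correspond to direct factors of $k\C$ which are Morita equivalent to path algebras. Their types are known, and we discard them.

\subsection{Reduction of pendant labels}

A twig \emph{carries} a label if one of its leaves is a composition factor of that label.

\begin{lemma}\label{twig}
Labels carried by different twigs have no common composition factor. If a twig carries a non-simple label, the labels it carries are one of the following:
\begin{enumerate}[\upshape(a)]
\item a single label;
\item $P_S$, together with an incoming $S$, an outgoing $S$, or one of each;
\item two labels of type I;
\item the labels $(T,S)$ and $(S,T)$ of type II.
\end{enumerate}
In \textup{(b)--(d)} the twig has valency two and all these labels are pendant.
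\end{lemma}

\begin{proof}
The factors of a non-simple label form a branch with at most four edges, in which only the root can be exceptional. If the branches for two different twigs shared an edge, they would cover the tree, and we would have $N\leqslant7$.

A non-projective trivial source module has a trivial summand on restriction to some subgroup of order $p$. Its Heller translates $\Omega^{\pm1}$ then have an indecomposable summand of dimension $p-1$ there, so they do not have trivial source. A hook of type I or II is such a translate of each leaf at its twig. Hence a twig cannot carry both such a hook and a simple label.

By (C), a port has at most two edges, and if it has two, both come from pendant labels. For valency two the list now follows by counting edges. For valency three or four, a non-simple label puts two spikes at certain ports, and any second non-simple label would add an edge at one of these. A simple label would overload a port of a projective label $P_S$, or its contragredient would overload a port of $P_S^*$. This leaves (a).
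\end{proof}

Up to the general linear group at the end of defect zero, the linear map belonging to a pendant label with functor $F$ is determined by its image or kernel. We may therefore replace this map by a subspace of $FV$. For a hook of type I we also replace $F$ by $e_S$. This can only increase the number of parameters, and changes nothing if $V$ has no summand $P_S$.

Call a pendant label \emph{split} if it is $P_T$, or if it is of type I and we are not in case (c).

\begin{lemma}\label{split}
Consider a split label. For a subspace $U\subseteq e_ZV$, put $U_0=U\cap KV$ and let $U_1$ be the image of $U$ in $JV$. Two subspaces of the same dimension with the same pair $(U_0,U_1)$ are conjugate under an automorphism of $V$ acting trivially on the functors of all other labels. Every pair that occurs satisfies
\begin{equation}\label{constraint}
\text{the image of }U_0\text{ in }JV\text{ lies in }U_1 .
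\end{equation}
If $KV=\im\delta$, then all pairs of subspaces occur.
\end{lemma}

\begin{proof}
The last two claims are clear. Write $K=KV$ and $I=\im\delta$, and let $Z'$ be the edge at which $\gamma$ ends and $\delta$ starts. By Lemma \ref{twig} no other label has the factor $Z'$, so the functors of all other labels vanish on $P_{Z'}$. The module $P_{Z'}$ has $Z$ as a factor exactly once. The composites $V\to P_{Z'}\to V$ therefore induce on $e_ZV$ the maps
\[
u\longmapsto\lambda(\gamma u)\,\delta v,\qquad \lambda\in D(e_{Z'}V),\ v\in e_{Z'}V,
\]
and these span $\Hom_k(e_ZV/K,I)$. Units lift along surjections of finite-dimensional algebras. So, given the two subspaces $U,U'$, it suffices to find $g\in GL(e_ZV)$ with $gU=U'$ which is the identity on $K$ and modulo $I$.

Since $U+I=U'+I$, we have $\dim(U\cap I)=\dim(U'\cap I)$. Start with the identity on $U\cap K$. Map a complement of $U\cap K\cap I$ in $U\cap I$ isomorphically to one in $U'\cap I$. On a complement of $(U\cap K)+(U\cap I)$ in $U$, move vectors into $U'$ by adding elements of $I$. This gives an isomorphism $U\to U'$, which we extend by the identity on $K$. Its restriction to $(U+K)\cap I$ is an injection into $I$, which we extend to an automorphism of $I$. Finally, extend by the identity on a complement of $U+K+I$.
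\end{proof}

Replace each split label by an arbitrary pair of subspaces of $KV$ and $JV$. We call the result the \emph{reduced problem}. Its representations form an additive category, and by the lemma they have at least as many parameters as those of $\C$. The blocks of positive defect enter it only through the following functors, which we call \emph{terminals}:
\begin{enumerate}[(i)]
\item $\Soc_S$ or $\Top_S$, attached to the component of $\Gamma$ at its port, for each non-isolated port not covered by (ii) or (iii);
\item $e_S$ at a twig of valency two, attached to the component of a double port, or carrying two subspaces in case (c);
\item ladders, each carrying one subspace.
\end{enumerate}

\subsection{The associated bundle}

For a terminal $F$ and a string module $W$, the space $FW$ has a basis of positions. We call these \emph{marks}, and remember to which terminal each belongs. In (i) the tail of a mark is empty. In (ii) at least one half-string is empty, since the path $T\to S\to T$ is zero in the string algebra. Here we take the tail to be empty, and order the bodies so that those leaving $S$ precede the empty body, which precedes those entering $S$. In all cases a graph map sending one mark to another exists exactly when neither tail nor body decreases.

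Each mark accounts for the end at which its tail stops, and in (ii) the mark of the simple string $S$ accounts for both ends. By Lemma \ref{twig}, different terminals account for different kinds of ends. So a string has at most two marks.

Two marks at different positions cannot lie in each other's tails. Indeed, if one lies in the tail of the other, the string consists of two leaves, and the marks belong to ladders based at different leaves of one twig. This contradicts Lemma \ref{twig}. We may therefore delete the tails and keep the marks. The result is the \emph{core} of the string. A core is \emph{complete} if it occurs with every choice of tails.

Let $\mathcal E_F$ be the set of $F$-marks of all cores. Two bodies define the same element of $\mathcal E_F$ exactly when they differ only in the tail of the second mark. Since the tails form an interval, such bodies are consecutive. Hence $\mathcal E_F$ inherits a total order.

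A terminal can be nonzero on a non-uniserial projective only if this is $P_T$ for its own stem $T$, and only in the two situations below. We then count $P_T$ as a further core.
\begin{itemize}
\item In (ii), $P_T$ has one mark. We place it above the bodies leaving $S$ and below those entering $S$, and make it incomparable with the mark of $S$.
\item For a ladder $K$ of type II, the socle of $P_T$ is a mark. We make it the largest element and give it the larger tail. Dually, for a ladder $J$ of type II the top of $P_T$ is the smallest element and has the smaller tail.
\end{itemize}
Each $\mathcal E_F$ is now a semichain, and the cores partition the marks into classes as in \S\ref{bundles}.

Let $\mathcal K$ be the following category. An object assigns a vector space to each core, and a subspace of $U(\mathcal E_F)$ to each ladder $F$. The morphisms are the triangular families preserving these subspaces.

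\begin{lemma}\label{full}
Send a module $V$ to the spaces $FV$ and, for each ladder, the subspace spanned by the marks with the larger tail. This is a full functor to $\mathcal K$. Every object supported on complete cores is isomorphic to one in its image.
\end{lemma}

\begin{proof}
Consider a graph map sending a mark $b$ to a mark $b'$. It sends a second mark to a mark exactly when $b$ and $b'$ define the same element of $\mathcal E_F$. In that case it induces the identity of the core, and it exists exactly when no tail decreases. Otherwise it acts on the sum of all terminals as the single matrix unit $b\mapsto b'$. It then exists exactly when $b<b'$ in $\mathcal E_F$ and the tail of $b$ is at most that of $b'$. These maps span precisely the morphisms in $\mathcal K$.

For $P_T$ we use $\Hom(P_T,W)=e_TW$ and $\Hom(W,P_T)=D(e_TW)$, where $W$ is a string. In (ii) these give the matrix units from marks whose bodies leave $S$, and to marks whose bodies enter $S$. For a ladder $K$ they give every map $KW\to KP_T$ and no nonzero map back, and dually for $J$. Endomorphisms of $P_T$ act by one scalar on all its marks. This proves fullness.

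For the last claim, note that $\mathcal E_F$ is a chain for a ladder $F$. A unipotent triangular transformation makes its subspace the sum of its intersections with the spaces of the marks. The space of each core then carries at most two subspaces, and these have a common splitting. So the object is a sum of cores with chosen tails.
\end{proof}

After applying this functor, a ladder carries two subspaces, just like the port of a fork. We now complete the $\mathcal E_F$ to a bundle. The two outer vertices of each fork give two subspaces of one space. We regard them as a single edge leading to a new semichain of two incomparable elements, and do the same for ladders and in case (c). Every terminal now meets exactly one edge, and every other remaining vertex meets at most two. At such a vertex put a one-element chain on each edge, and let these elements form one class. The edges are the pairs of the bundle.

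Ignore the indecomposable modules without marks, which split off. By Lemma \ref{full} we obtain a full functor from the reduced problem to the representations of this bundle, and it annihilates no object. It therefore preserves indecomposability and reflects isomorphism.

\begin{proof}[Proof of Theorem \ref{tame}]
The conditions are necessary by Lemma \ref{condA} and Propositions \ref{condB} and \ref{condC}. Suppose they hold. By Lemmas \ref{split} and \ref{full}, the representations with underlying module $V$ have no more parameters than the representations of the bundle of dimension $O(\dim V)$. By Theorem \ref{clan} this number is $O(\dim V)$. So $k\C$ is not wild.
\end{proof}

\subsection{Circuits}

\begin{proposition}\label{circuit}
If $\Gamma$ has a circuit, then $k\C$ is of infinite type.
\end{proposition}

\begin{proof}
We first dispose of two cases of Lemma \ref{twig}. In case (c) take $V=S\oplus P_T$. The two labels give two lines in a plane, up to a diagonal torus, and there are infinitely many orbits. In case (b) with both simple labels take $V=P_S^{\,r}$. A subspace of $e_SV$ has an intersection with the socle and an image in the top. With the two simple labels we obtain four arbitrary subspaces of $k^r$, which is again an infinite problem.

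Suppose neither case occurs. For each link of the circuit we choose a letter or class of the bundle joining the corresponding terminals.
\begin{itemize}
\item For a double port linked to itself, take the incomparable pair.
\item For the two ladders in case (d), take the core $T$. It is complete, its strings being $T$, $(S,T)$, $(T,S)$ and $P_S$.
\item For the two ladders of a twofold label we have $m>1$. Take a string with empty tails between two different lifts of the twig.
\item For all other links take a string with empty tails joining kinds of opposite signs. For the link between $S^{\inn}$ and $S^{\out}$ take $P_S$.
\end{itemize}
In the last item, the two terminals are not the functors $K,J$ of one split label. Indeed, one of those ports would lie in a component consisting of a single spike, and such a port is in no circuit. Moreover, if one terminal is a ladder, Lemma \ref{twig} shows that the other is not at the same twig.

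So in the last two items the body of every ladder mark leaves its twig through the stem, and both tails can be added. All the chosen cores are therefore complete. None of them has a position marked by both functors $K,J$ of a split label. Hence $KV=\im\delta$ for every split label and every $V$ built from these cores.

The circuit gives a cycle of the bundle through the chosen letters. By Theorem \ref{clan} it supports infinitely many indecomposables of one dimension. In these, the maps at outer vertices have maximal rank, so they define subspaces. By Lemmas \ref{full} and \ref{split} they come from pairwise non-isomorphic representations of $\C$. No module $P_S$ belonging to a hook of type I has been used, so enlarging the functors of those hooks had no effect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
It remains to show that $k\C$ is of finite type if there is no circuit. Case (c) of Lemma \ref{twig} gives a circuit, so it does not occur.

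Consider a cycle of the bundle. Associate to each terminal its port, choosing one of its ports for a ladder. Between terminals, the cycle runs through a path component, or to the end of a fork and back. At terminals it steps between the two marks of a core, which have opposite signs, or uses the incomparable pair of a double port. It thus defines a circuit, except that some steps may be \emph{forbidden}, meaning that they join the two ladders of a twofold label with $m=1$.

As there is no circuit, some step is forbidden. If some other step is not, a maximal run of such allowed steps begins and ends at ports of forks. Traversing it forwards and backwards gives a circuit. So all steps are forbidden, and the cycle stays at one twofold label with $m=1$.

Only four non-projective strings join the kinds of its two ladders. It follows that the only cores with a mark in each ladder are $Z$ and $P_Z$. By Theorem \ref{clan}, all but finitely many indecomposables of the reduced problem in each dimension have $V=V_0\oplus P_Z^{\,r}$ for such a label, where $V_0$ is a sum of strings with core $Z$.

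For such a $V$ put $E=e_ZV_0$. Then $KV=E\oplus k^r$ and $JV=k^r\oplus E$, where the copies of $k^r$ are the socle and the top of $P_Z^{\,r}$. Every map $E\to k^r$ is induced on $KV$ without affecting $JV$, and every map $k^r\to E$ is induced on $JV$ without affecting $KV$. We may thus assume that $U_0$ and $U_1$ respect these decompositions.

On $k^r$ we have two subspaces, and so finitely many orbits. On $E$, the group $\Aut V_0$ acts as the full stabilizer of the two subspaces defined by tails. If \eqref{constraint} holds, the parts of $U_0$ and $U_1$ in $E$ are nested. These data form a representation of the Dynkin star $\mathbb T_{2,2,3}$, so again there are finitely many orbits.

Condition \eqref{constraint} passes to direct summands. Therefore the reduced problem has, in each dimension, only finitely many representations satisfying it. By Lemma \ref{split}, $k\C$ has finitely many modules of each dimension, and so is of finite type.
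\end{proof}

The following examples have two objects, with groups $G$, $H$ and biset $X$.

\begin{example}
Let $G=H$ be the symmetric group of degree $p$, with natural set $\Omega$. Its principal Brauer tree is a line, and $k\Omega=(k,T,k)$. If $X=\Omega$ with trivial action of $G$, the only edge of $\Gamma$ joins $k^{\out}$ to a double port, and $k\C$ is of finite type. If $X=\Omega\times\Omega$, with one group acting on each factor, the edge joins two double ports. There is a circuit, and $k\C$ is tame.
\end{example}

\begin{example}
Let $p=13$ and $G=1$, and let $H$ be $\mathrm{Sz}(8)$ or $\mathrm{Sz}(8){:}3$, acting doubly transitively on a set $X$ of $65$ points. The decomposition matrices (\cite{MA}) show that the constituent of degree $64$ is a twig, with leaves of dimensions $1,14,14$ and stem of dimension $35$. By self-duality $kX=P_k=(1,14,35,14^*,1)$, a twofold label. For $\mathrm{Sz}(8)$ we have $m=3$, and $k\C$ is tame. For $\mathrm{Sz}(8){:}3$ we have $m=1$, and $k\C$ is of finite type. So the exception in the definition of linked ports does occur.
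\end{example}

\begin{example}
Let $p\equiv3\pmod4$ and $H=SL_2(p)$. Let $H_0$ have index two in a Borel subgroup $H_1$, and put $G=H_1/H_0$ and $X=H/H_0$. The trivial character of $G$ induces to the sum of $k$ and the Steinberg module, so the block of $k\C$ containing the constant functor is of finite type. The other character induces into the faithful block of positive defect. Its composition factors there are the edge at the exceptional vertex, which is not a leaf. So (B) fails and $k\C$ is wild. Unlike for groups, the principal block does not determine the representation type.
\end{example}

\section{Finite EI categories which are not free}

\begin{proof}[Proof of Theorem \ref{nonfree}(2)]
By Lemma \ref{condA} we may assume (A). Since $k\C$ is a quotient of $k\hat\C$, it suffices to check that the modules used above to prove wildness or infinite type are annihilated by $M\otimes_RM$.

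Let $y$ be neither a source nor a sink. The labels at $y$ are modules for the $p'$-group $G_y/O^{p'}G_y$. They are therefore simple of dimension prime to $p$, and so have positive defect. In our test quivers, an incoming and an outgoing label of this kind are never glued. Hence in Lemma \ref{test} the arrows into $y$ land in summands $V_j$ on which all arrows out of $y$ vanish.

Components of $\Gamma$ without ports involve no label at $y$. In Proposition \ref{circuit} no string chosen at $y$ is simple. So every composite $X\to V\to Y$ from an incoming label to an outgoing label at $y$ is zero. In all cases $M\otimes_RM$ acts as zero.
\end{proof}

\begin{lemma}\label{scott}
Let $\C$ be free and not wild, and let $p$ divide every $|G_x|$. Then for each arrow of $Q$, each of $k\uparrow_{G_1}^G$ and $k\uparrow_{H_1}^H$ is $k$ or $(k,T,k)$. It is $k$ at an object which is neither a source nor a sink. No two arrows of $Q$ have the same source or the same target.
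\end{lemma}

\begin{proof}
The Scott modules of the two permutation modules have $k$ in top and socle. They label an arrow between two principal blocks, both of positive defect, so neither label is pendant. By (B) each is $k$ or $(k,T,k)$. The corresponding edge of $\Gamma$ joins two ports, so by (C) it is a whole component.

A further summand of either permutation module would give a second edge at one of these ports. So would a second arrow of $Q$ with the same source or target. If the port is double, so would any other arrow at its object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfree}(1)]
If $k\C$ is wild, so is $k\hat\C$. Suppose it is not. Then no full subcategory of $\C$ and no quotient category of one is wild.

A full subcategory with two objects is free, so by Lemma \ref{scott} each nonempty $\C(x,y)$ with $x\neq y$ is a single orbit. Two incomparable objects with a common upper or lower bound would also span a free category, contradicting the lemma. As $\C$ is connected, its objects are totally ordered, and $Q$ is a linearly oriented path.

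Let $x\to y\to z$ be consecutive arrows, and let $a$ be the first. In the full subcategory on these objects, replace $\C(x,y)$ by its set of $G_x$-orbits, and replace $\C(y,z)$ and $\C(x,z)$ by single points. This quotient category is free, and its first arrow has the same subgroup $H_1\leqslant G_y$ as $a$. Lemma \ref{scott} gives $H_1=G_y$. Hence $G_y$ acts on $X_a$ through $L_a$, which is a $p'$-group by Lemma \ref{condA}. The dual argument applies to the second arrow. So the hypothesis of part (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solvable}]
By Theorem \ref{nonfree} we may assume that $\C$ is free. A Brauer tree of a $p$-solvable group is a star, with the exceptional vertex, if any, at the center (\cite{Fe}). So every edge is a leaf and there are no twigs. If $k\C$ is not wild, Lemma \ref{scott} shows that $Q$ is a linearly oriented path and that $G_1=G$ and $H_1=H$ for each arrow. Then $|X_a|=|L_a|$, and (A) gives the remaining conditions.

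Conversely, assume these conditions. Then (A) and (B) hold. Each edge of $\Gamma$ is a whole component, joining a port $S^{\out}$ at one object to a port $S_1^{\inn}$ at the next. In a star all incoming ports have one sign and all outgoing ports the other. A circuit would therefore move along $Q$ always in the same direction, which is impossible. By Theorem \ref{finite}, $k\C$ is of finite type.
\end{proof}

\end{document}
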